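# Deterministic Sparse Superposition Codes: Incoherent Row-Orthogonal Matrices Achieve Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse superposition codes are implemented with Hadamard or Fourier operators, but they have been proved to achieve capacity only with dense random matrices. We show that the matrix need not be random. On any memoryless channel, every spatially coupled coding matrix with blockwise orthogonal rows and small enough coherence can be decoded by message passing at rates approaching capacity. This covers randomly subsampled Hadamard operators and an explicit algebraic selection of Hadamard rows. For discrete and Gaussian channels we obtain explicit codes of large length $n$ at gap $\Delta$ to capacity, with exponentially small error probability and complexity $\mathrm{poly}(1/\Delta)\,n\log n$. The proof rests on a state evolution theorem for deterministic matrices. The same theorem characterizes exactly the symmetric matrices on which first-order methods behave as they do on rotationally invariant ones.

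## I. Introduction

Sparse superposition (SS) codes were invented by Barron and Joseph for the additive white Gaussian noise (AWGN) channel [2]. With a Gaussian coding matrix they achieve its capacity under approximate message-passing (AMP) decoding, using either power allocation [3] or spatial coupling [4]. Barbier, Dia and Macris [1] carried the construction over to all memoryless channels, and proved threshold saturation for the state evolution (SE) of generalized AMP (GAMP). Liu, Xu and Hou [5] then proved capacity achievement under regularity assumptions, again for Gaussian matrices.

Gaussian matrices are too costly to store and multiply at useful lengths. Implementations use rows of a Hadamard or Fourier-type matrix instead, with no observed loss [3], [6]. The analysis of these codes is posed as an open problem in [1], [5], [7]. Results for rotationally invariant coding matrices [8] require a Haar-distributed factor, which is again dense. The obstacle is that the usual proofs of SE condition on past iterations and use the randomness left in the matrix. A Hadamard operator has little or none.

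The closest tools are universality theorems for AMP. Those of Dudeja, Lu and Sen [9], [10] and of Wang, Zhong and Fan [11] treat structured matrices with entries of size $n^{-1/2+o(1)}$, randomized by signs or signed permutations. Gorini, Jones, Kunisky and Pesenti [12] treat polynomial iterations on deterministic symmetric matrices, including variants of the Hadamard matrix. These results do not cover a deterministic coupled matrix with a sectionwise prior and a general channel.

In this work we prove that two checkable properties, orthogonal rows and low coherence, suffice.

- SE holds for every such matrix, with exponential concentration (Theorem 2).
- Every such coupled matrix with suitable parameters is decodable at rates approaching capacity (Theorem 4). This yields explicit Hadamard-based codes of quasi-linear complexity (Corollary 2).
- For symmetric matrices, the delocalization condition behind these results is necessary as well as sufficient for universality (Corollary 1).

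To our knowledge, the capacity result is new even for randomly selected Hadamard rows on the AWGN channel. Our main decoder is the version of GAMP adapted to orthogonal rows. The Appendix treats the usual Onsager-corrected version.

The proof uses only the randomness of the message and the noise. We write both as functions of a Gaussian vector and apply Stein's method in the manner of Chatterjee [13] and Nourdin and Peccati [14]. The main new step, Lemma 3, shows that the Jacobians of the iteration remain delocalized. It is an analogue of asymptotic freeness for Hadamard matrices [15], in which the diagonal factors may depend on the whole computation.

Section II defines the codes and Section III the decoder. Section IV proves SE and Section V threshold saturation. Section VI makes the connection with capacity, and Section VII lists what remains open.

## II. Code constructions

Rates are in nats. We write $|\cdot|$ for the Euclidean norm, $\|M\|_F$ for the Frobenius norm, and $\|M\|_4^4=\sum_{ij}M_{ij}^4$.

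### A. Row-orthogonal coupled codes

A section takes one of $B$ values $e_1,\dots,e_B$. These are the usual one-hot vectors, centered and rescaled to unit norm. They span the zero-sum subspace, which we identify with $\mathbb R^d$, $d=B-1$. Working in this subspace amounts to using matrices whose rows sum to zero on each section.

The message $s$ is uniformly distributed and consists of column blocks $s_c$ of $L$ sections each. The codeword $z=Fs$ consists of row blocks $z_r$ of length $m$. Some column blocks, the *seeds*, are known to the decoder.

Fix a base matrix $J\ge0$ with $\sum_cJ_{rc}=1$ and at most $w$ non-zero entries per column. Fix $a>0$ with $aw<d$.

**Definition 1 (Coding matrix).** The matrix $F$ is *row-orthogonal* if its blocks satisfy
$$F_{rc}F_{r'c}^\top=dJ_{rc}\,\delta_{rr'}I .\tag{1}$$
Its *coherence* is
$$\mu(F)=\frac1L\Big(\|F\|_4^4+\sum_{r,c,c'}\|N_{rcc'}\|_4^4\Big),\qquad N_{rcc'}=F_{rc}^\top F_{rc'}-aJ_{rc}\delta_{cc'}I .\tag{2}$$

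By (1), each codeword symbol has unit variance. The coherence tends to zero as soon as the largest entries of $F$ and of the $N_{rcc'}$ do, at any rate. If $\mu(F)\to0$, then taking traces gives $m/L\to a$, and the row norms force $L\to\infty$.

The *uniform ring* has $r,c\in\mathbb Z_\Gamma$, $J_{rc}=1/w$ for $r-c\in\{0,\dots,w-1\}$, and $w-1$ consecutive seeds. Its block length is $n=\Gamma m$.

As in [1], a map $\pi$ sends codeword symbols to inputs of the physical channel. This defines an effective channel $P_{\rm out}(\cdot|z)$ with real outputs. Put $C=I(Z;Y)$ for $Z\sim\mathcal N(0,1)$.

**Assumption 1.** We have $0<C<\infty$, and $z\mapsto P_{\rm out}(\cdot|z)$ is weakly continuous at almost every $z$.

The continuity holds for the AWGN channel, and for every channel when $\pi$ is a step function. Step functions realize all finitely supported input laws. Hence $C$ can be made equal, or arbitrarily close, to the capacity.

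### B. Hadamard-based operators

Let $L,B$ be powers of two, $q=LB$ and $m=\lceil aL\rceil$. Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$ by binary expansion in a fixed basis, and write $\oplus$ for its addition. The Hadamard matrix has entries $(-1)^{\mathrm{Tr}(yu)}$. Let the sections be the cosets of $U=\{0,\dots,B-1\}$.

Call row $y$ *balanced* if it sums to zero on each section, that is, if $y\notin U^\perp$. There are $Ld$ balanced rows. On the uniform ring, fill the $wm$ non-zero rows of each column block with distinct balanced rows, scaled by $\sqrt{d/(wq)}$. Then (1) holds, and multiplication by $F$ or $F^\top$ costs one fast Hadamard transform per column block.

*Random selection.* Choose the ordered list of rows uniformly, independently for each column block.

*Explicit selection.* Assume $B\ge\max(2\Gamma,3\Gamma a)$. Let $\mathcal X$ be the set of $x\ge\Gamma$ such that row $1/(x\oplus c)$ is balanced for all $c\in\{0,\dots,\Gamma-1\}$. Index the rows of $F$ by the $n$ smallest elements of $\mathcal X$, in order, and use row $1/(x\oplus c)$ in column block $c$. If section $l$ of block $c$ selects column $u_{cl}$, the codeword is
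$$z_x=\frac1{\sqrt{wL}}\sum_{c}\sum_{l=1}^L(-1)^{\mathrm{Tr}\,(u_{cl}/(x\oplus c))},$$
where $c$ runs over the $w$ blocks adjacent to row $x$.

**Lemma 1.** As $L\to\infty$, the random selection has $\mathbb E\mu(F)=O(1/L)$ and the explicit selection has $\mu(F)=O((\log L)^4/L)$.

*Proof.* We may use one-hot coordinates, which changes $\|\cdot\|_4$ by a bounded factor. Clearly $\|F\|_4^4=O(1)$.

Suppose first that all rows were independent uniform balanced rows. The mean of $F_{rc}^\top F_{rc}$ would be $m/(wL)$ times the identity on zero-sum vectors, because the balanced rows form an orthogonal basis of that space. For $c\ne c'$ the mean of $F_{rc}^\top F_{rc'}$ would vanish outside $U\times U$, because the average balanced row vanishes outside $U$. The $B^2$ exceptional entries are bounded. It remains to compare the other $O(L^2)$ entries with these values.

For the random selection the deviations have fourth moment $O(L^{-2})$, by Hoeffding's inequality for sampling without replacement. When $c\ne c'$, one of the two columns lies outside $U$; condition on the other and split the sum according to its signs.

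For the explicit selection we use Weil's bound [16]. If the $u_c$ are not all zero, then
$$\Big|\sum_{x\ge\Gamma}(-1)^{\mathrm{Tr}(bx\,\oplus\,\bigoplus_cu_c/(x\oplus c))}\Big|=O(\Gamma\sqrt q)\qquad\text{for all }b\in\mathbb F_q .$$
An interval of integers is a union of $O(\log q)$ affine subspaces, so the same sum over an interval is $O(\sqrt q\log q)$. The indicator of $\mathcal X$ is
$$\prod_c\Big(1-\frac1B\sum_{u\in U}(-1)^{\mathrm{Tr}(u/(x\oplus c))}\Big),$$
a bounded combination of such characters. Hence $|\mathcal X|\sim(1-1/B)^\Gamma q\ge q/2$, which exceeds $n$. Each row block is the intersection of $\mathcal X$ with an interval, so its Gram entries are within $O(L^{-1/2}\log L)$ of the values above. ∎

## III. Generalized approximate message passing for orthogonal rows

The denoiser and its mean-square error are
$$g_{\rm in}(h)=\frac{\sum_ie_i\exp\langle e_i,h\rangle}{\sum_i\exp\langle e_i,h\rangle},\qquad \psi(\lambda)=\mathbb E\,\big|S-g_{\rm in}(\lambda S+\sqrt\lambda\,\zeta)\big|^2,$$
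where $S$ is a uniform section and $\zeta\sim\mathcal N(0,I_d)$. The Jacobian of $g_{\rm in}$ is the posterior covariance, of trace $1-|g_{\rm in}|^2$.

The function $\psi$ is non-increasing. Comparison with the linear estimator gives $\psi(\lambda)\le1/(1+\lambda/d)$. The I-MMSE relation [17] gives $\int_0^\infty\psi=2\ln B$.

For $E\in(0,1]$, let $P\sim\mathcal N(0,1-E)$ and $Z-P\sim\mathcal N(0,E)$ be independent, and let $Y\sim P_{\rm out}(\cdot|Z)$. The score and the averaged Fisher information are
$$g_{\rm out}(P,Y,E)=\frac{\mathbb E[Z-P\mid P,Y]}E,\qquad\mathcal F(E)=\mathbb E\,g_{\rm out}^2 .$$

**Lemma 2.** The function $\mathcal F$ is non-increasing, at most $1/E$, and not constant on $(0,1)$. Moreover $I(E):=\frac12\int_E^1\mathcal F$ tends to $C$ as $E\to0$. For the AWGN channel, and for step maps $\pi$, we have $C-I(E)=O(\sqrt E)$.

*Proof.* Jensen's inequality gives $\mathcal F\le1/E$. Realize $P=P_E$ and $Z$ as a Brownian motion at times $1-E$ and $1$, and write $g_E$ for the score. For $E'<E$,
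$$\mathbb E\big[(Z-P_{E'})/E'\mid P_E,Z,Y\big]=(Z-P_E)/E .$$
With the Markov property this gives $g_E=\mathbb E[g_{E'}\mid P_E,Y]$, so $\mathcal F$ is non-increasing.

The variable $P_E$ is a Gaussian observation of $Z$ at signal-to-noise ratio $1/E-1$. Knowing $Y$ as well lowers the mean-square error by $E^2\mathcal F(E)$. The I-MMSE relation therefore gives
$$I(P_E;Y)=I(P_E;Z)-I(P_E;Z|Y)=I(E).$$
This tends to $C$ by data processing and lower semicontinuity.

If $\mathcal F$ were constant, it would equal $2C>0$ and we would have $g_E=g_{E'}$. But $\mathbb E\,g_{E'}(P_{E'}-P_E)=0$, whereas $\mathbb E\,g_E(P_{E'}-P_E)=(E-E')\mathcal F(E)$.

For the AWGN channel $\mathcal F$ is bounded. For a step map, replacing $Y$ by $\pi(Z)$ can only increase $\mathcal F$. If $P$ is at distance $t\sqrt E$ from the nearest jump, the conditional second moment of the score is $O(e^{-t^2/4}/E)$. Averaging over $P$ gives $\mathcal F(E)=O(E^{-1/2})$. ∎

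By the quantile transform we can write $Y=\Upsilon(Z,\omega)$ with $\omega\sim\mathcal N(0,1)$. Assumption 1 makes $\Upsilon$ continuous almost everywhere.

**Definition 2 (Output function).** An output function at level $E$ is a continuous $g(p,y)$ such that $g(p,\Upsilon(z,\omega))$ has at most linear growth and
$$\mathbb Eg=\mathbb E[gP]=0,\qquad \mathbb Eg^2=\frac{\mathbb E[g\,(Z-P)]}E\ge\Big(1-\frac1w\Big)\mathcal F(E).\tag{3}$$

For the AWGN channel and for discrete memoryless channels (DMCs), $g_{\rm out}$ itself qualifies. In general, approximate $g_{\rm out}$ in $L^2$ by a bounded continuous $g^\circ$, and project $g_{\rm out}$ on the span of $1,p,g^\circ$.

**Definition 3 (Decoder).** Start from $x_c=0$, $v_c=1$, except on seeds, where $x_c=s_c$, $v_c=0$ at all times. In each iteration put $E_r=\sum_cJ_{rc}v_c$. Take an output function $g_r$ at level $E_r$, with $g_r=0$ if $E_r=0$, and let $\mathcal F_r=\mathbb Eg_r^2$. The scalars are updated by
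$$\Lambda_c=a\sum_rJ_{rc}\mathcal F_r,\qquad\lambda_c=\frac{\Lambda_c}{1-\Lambda_cv_c/d},\qquad v_c^+=\frac{\psi(\lambda_c)}{1-\lambda_c\psi(\lambda_c)/d},\tag{4}$$
and the vectors by
$$p=Fx,\qquad u_r=g_r(p_r,y_r),\qquad h_c=\frac{\Lambda_cx_c+(F^\top u)_c}{1-\Lambda_cv_c/d},$$
$$\hat s_c=g_{\rm in}(h_c),\qquad x_c^+=\frac{\hat s_c-\psi(\lambda_c)h_c/d}{1-\lambda_c\psi(\lambda_c)/d}.\tag{5}$$
At the end, each section of $\hat s$ is rounded to the nearest $e_i$.

The scalars are precomputed. The denominators are positive: $\mathcal F_r\le1/E_r$ gives $\Lambda_cv_c\le aw<d$, and $\psi\le1/(1+\lambda/d)$ gives $0<v_c^+\le1$.

This is GAMP in the extrinsic form of orthogonal and vector AMP [18], [19]; see [20] for coupled linear models. By (1), applying $F$ to the term $\psi(\lambda_c)(F^\top u)_c/d$ gives $\big(\sum_cJ_{rc}\psi(\lambda_c)\big)u_r$. This is the usual Onsager correction.

## IV. State evolution

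### A. Diffuse matrices

In this section $L\to\infty$ and all matrices have dimensions $\Theta(L)$. Coordinates are grouped into *cells* of bounded size.

Let $X,\tilde X$ be independent standard Gaussian vectors. Put $X'=\tau X+\sqrt{1-\tau^2}\tilde X$, with $\tau$ uniform on $[0,1]$. For smooth Lipschitz functions we use the standard facts
$$\mathrm{Cov}(\phi,\chi)=\mathbb E\langle\nabla\phi(X'),\nabla\chi(X)\rangle,\qquad\mathbb E(\phi-\mathbb E\phi)^4\le O(1)\,\mathbb E|\nabla\phi|^4.\tag{6}$$

**Definition 4 (Diffuse matrices and words).**

- A matrix $M$ is *diffuse* if its operator norm is $O(1)$ and $\mathbb E\|M\|_4^4=o(L)$.
- A deterministic matrix is *negligible* if $\|M\|_F^2=o(L)$.
- A matrix $D(X)$ is *regular* if it is block diagonal along cells, has bounded entries, and is smooth and $O(1)$-Lipschitz in Frobenius norm. It is *centered* if in addition $\mathbb ED$ is negligible.
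- A *word* is a product $A=N_1D_1N_2\cdots D_{\ell-1}N_\ell$, $\ell\ge1$, with the $N_j$ deterministic and diffuse and the $D_j$ centered.

No independence between the $D_j$ is assumed.

**Lemma 3.** (a) Every word is diffuse. (b) If $A$ is a word, $D_0,D_\ell$ are regular, and one of the two is centered, then $\mathbb E[D_0AD_\ell]$ is negligible.

*Proof.* A cellwise block-diagonal matrix is a bounded sum of diagonal matrices times fixed permutations. Absorbing the permutations into the neighbouring $N_j$, we may assume that all $D_j$ are diagonal. Let $A_k=N_1D_1\cdots N_k$. In the product under consideration, let $R_k$ be the product of the factors to the right of $D_k$. Statement (a) is trivial for $\ell=1$.

*Statement (a) up to length $\ell$ implies (b) for length $\ell$.* By transposition we may assume that $D_0$ is centered. Subtracting its mean changes the result negligibly. The covariance identity in (6) gives
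$$\mathbb E[(D_0-\mathbb ED_0)AD_\ell]=\sum_{k=1}^\ell\mathbb E[(A_k\circ K_k)R_k],\qquad (K_k)_{ij}=\langle\nabla D_{0,ii}(X'),\nabla D_{k,jj}(X)\rangle,$$
where $\circ$ is the entrywise product. Both $K_k$ and $R_k$ have bounded operator norm, so $\|K_k\|_4^4=O(L)$. Therefore
$$\mathbb E\|A_k\circ K_k\|_F^2\le\mathbb E\big[\|A_k\|_4^2\,\|K_k\|_4^2\big]=o(L).$$

*Statements (a) and (b) below length $\ell$ imply (a) for length $\ell\ge2$.* The mean $\mathbb EA=N_1\mathbb E[D_1N_2\cdots N_\ell]$ is negligible by (b). Its entries are bounded, so $\|\mathbb EA\|_4^4=o(L)$. Regularity gives
$$|\nabla A_{ii'}|^2\le O(1)\sum_{k<\ell}\sum_j(A_k)_{ij}^2(R_k)_{ji'}^2 .$$
The matrix $R_k\circ R_k$ has bounded row and column sums, hence bounded operator norm. Squaring, summing over $i,i'$ and using (6), we get
$$\mathbb E\|A-\mathbb EA\|_4^4\le O(1)\sum_{k<\ell}\mathbb E\|A_k\|_4^4=o(L).\qquad∎$$

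### B. State evolution of a general recursion

We describe recursions in a format similar to Yang's tensor programs [21].

**Definition 5 (Program).** There are finitely many blocks. Each consists of $\Theta(L)$ cells $\mathbb R^d$, where $d$ may depend on the block. Each has a finite group $\mathbb G$ of orthogonal $d\times d$ matrices with which only scalar matrices commute. Each carries finitely many independent standard Gaussian *input* vectors.

There are finitely many steps. Step $t$ has a source block, a target block, a deterministic matrix $M_t$, and a $\mathbb G$-equivariant function $f_t$ with values in $\mathbb R^d$. It applies $f_t$ cell by cell to inputs and earlier vectors of the source, and places the vector $g^t=M_tf_t$ on the target. We require:

**(H1)** Each $M_t$ is diffuse. If steps $s,t$ have the same source, then $M_tM_s^\top-\gamma_{ts}I$ is diffuse for a constant $\gamma_{ts}$, with $\gamma_{ts}=0$ when their targets differ.

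The *limit law* of a block is defined recursively. It replaces a cell of $g^t$ by a centered Gaussian vector $G^t$. These vectors are jointly Gaussian and independent of the inputs, with
$$\mathbb E\,G^tG^{s\top}=\gamma_{ts}\,\frac{\mathbb E\langle f_t,f_s\rangle}{d}\,I\tag{7}$$
if $s,t$ have the same source, of cell dimension $d$. Otherwise the covariance is zero.

**(H2)** Each $f_t$ is *admissible*. This means that it has at most linear growth and, under the limit law, it is almost surely continuous, has mean zero, and satisfies $\mathbb E\langle f_t,G^s\rangle=0$ for each non-input argument $G^s$.

Let $V_i$ collect all the vectors of a block at cell $i$, and let $V$ have the limit law. Write $W_2$ for the quadratic Wasserstein distance.

**Theorem 1.** For every program and $\varepsilon>0$ there is $c>0$ such that the following holds for large $L$. With probability at least $1-e^{-cL}$, on each block the empirical law of the $V_i$ is within $W_2$-distance $\varepsilon$ of the law of $V$.

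*Proof.* Let $X$ collect all the inputs.

**Step 1: smooth programs.** Assume that each $f_t$ is smooth with bounded derivatives, and that its Jacobian in each non-input argument has mean zero under the limit law. Every vector is then an $O(1)$-Lipschitz function of $X$. We prove
$$\sum_iW_2^2(\mathrm{Law}\,V_i,\mathrm{Law}\,V)=o(L)\tag{8}$$
for all such programs at once, by induction on the depth, the length of the longest chain of dependent steps. Depth zero is trivial.

A *derivative matrix* is the cellwise Jacobian of some $f_t$ in one argument. It is regular. By the induction hypothesis it is centered when that argument is not an input.

For fixed $\tau$, running the steps of smaller depth on both $X$ and $X'$ is again a smooth program, with inputs $(X,\tilde X)$. So for derivative matrices $D$ at $X$ and $D'$ at $X'$ on the same block,
$$DD'^\top=\kappa(\tau)I+\text{centered}.\tag{9}$$
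The limiting mean is scalar because it commutes with $\mathbb G$.

By the chain rule, the Jacobian of the vector $f_t$ with respect to $X$ is a sum of terms
$$D_1M_{t_1}D_2\cdots M_{t_\ell}D_{\ell+1}\Pi,\qquad\ell\ge0 .$$
Here the $D_j$ are derivative matrices, $D_1,\dots,D_\ell$ are centered, and $\Pi$ selects one input. The Jacobian of $g^t$ has an extra factor $M_t$ in front.

Multiply such a term at $X$ by the transpose of such a term at $X'$. The product vanishes unless the two inputs agree. In that case it has the form $\cdots M\,(DD'^\top)\,M'^\top\cdots$. As long as a program matrix remains on both sides, expand from the middle:

1. Split $DD'^\top$ by (9). The centered part leaves a word flanked by regular matrices.
2. The scalar part brings together $MM'^\top=\gamma I+N$, with $N$ diffuse by (H1). The part $N$ again leaves a flanked word.
3. The part $\gamma I$ leaves a shorter product, on which we repeat.

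If only one side runs out of program matrices, what remains is a flanked word. If both do, what remains is a multiple of $I$ for two vectors $g$, or of $D_1D_1'^\top$ for two vectors $f$. In the case of two vectors $f$, every flanked word has a centered end factor, namely the outer derivative matrix on a side that was not exhausted.

We apply Lemma 3 for fixed $\tau$ and integrate over $\tau$ by dominated convergence. With (6) and (9) this gives two facts.

(i) For two inputs or vectors $g$ on the same block, the product of their Jacobians at $X$ and $X'$ is a scalar function of $\tau$ times $I$, plus a diffuse matrix. The scalar is zero if exactly one of the two is an input.

(ii) The matrix $\mathrm{Cov}(f_t,f_s)$ is negligible if the sources differ. Otherwise it is a multiple of $I$ plus a negligible matrix.

Applying the induction hypothesis to the diagonal cells identifies the multiple in (ii) as $\mathbb E\langle f_t,f_s\rangle/d$. Now $\mathrm{Cov}(g^t,g^s)=M_t\mathrm{Cov}(f_t,f_s)M_s^\top$. By (H1), (i) and (ii), $\mathrm{Cov}\,V_i$ tends to $\Sigma=\mathrm{Cov}\,V$ on average over $i$. The induction hypothesis also gives $|\mathbb Eg^t|^2\le O(1)|\mathbb Ef_t|^2=o(L)$.

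Let $\varepsilon_i$ be the expected norm of the $i$-th diagonal cell of the diffuse terms in (i). Then $\sum_i\varepsilon_i=o(L)$. By (6), the scalar parts in (i) integrate over $\tau$ to $\Sigma$. Let $\chi_i$ be the characteristic function of $V_i-\mathbb EV_i$. Applying (6) to $V_i$ and the complex exponential gives
$$\nabla\chi_i(k)=-\Sigma k\,\chi_i(k)+O(|k|\varepsilon_i).$$
Integrating along rays, $|\chi_i(k)-e^{-\langle k,\Sigma k\rangle/2}|=O(|k|^2\varepsilon_i)$. The vectors $V_i-\mathbb EV_i$ are uniformly sub-Gaussian, so (8) follows.

Empirical averages of Lipschitz functions of the $V_i$, and their empirical root mean square, are $O(L^{-1/2})$-Lipschitz in $X$. Hence (8) gives $W_2$-convergence of the empirical laws in probability.

**Step 2: approximation.** Recall that $W_2$-convergence implies convergence of the averages of almost surely continuous functions of quadratic growth.

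We claim that for every $t$ and $\varepsilon$ there is a smooth program, with the same matrices, that approximates the first $t$ steps. That is, its vectors are within $\varepsilon\sqrt L$ of the true ones with probability tending to one, and its limit covariances are within $\varepsilon$ of the true ones. By Step 1, the claim implies convergence in probability for the first $t$ true vectors.

Suppose the claim holds before step $t$. Choose a smooth compactly supported $f^\circ$ within $\varepsilon$ of $f_t$ in $L^2$ of the limit law. Make it equivariant by averaging over $\mathbb G$. Take a much finer approximation of the earlier steps. With expectations under its limit law, subtract from $f^\circ$ the affine function
$$\mathbb Ef^\circ+\sum_s\mathbb E[\partial_{g^s}f^\circ]\,g^s .$$
The result satisfies the assumptions of Step 1.

As the earlier approximation is refined, the subtracted term tends to the $L^2$ projection of $f^\circ$ on constants and the $G^s$, by Gaussian integration by parts. By (H2) this projection has norm at most $\varepsilon$. Since $f^\circ$ is Lipschitz and $M_t$ is bounded, the claim holds at step $t$ with error $O(\varepsilon)$.

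**Step 3: the exponential bound.** Choose sets of inputs, of probability tending to one, on which the empirical laws converge uniformly. Suppose that along a subsequence the bad event has probability $e^{-o(L)}$. By Gaussian concentration it then contains a point within distance $o(\sqrt L)$ of the good set.

By induction on the steps, all vectors computed from these two points differ by $o(\sqrt L)$. Indeed, the joint empirical law of the two sets of arguments of $f_t$ tends in $W_2$ to the law of $(V,V)$, and $f_t$ is almost surely continuous with linear growth. So the empirical laws converge at the bad points too, a contradiction. ∎

### C. State evolution of the decoder

**Theorem 2.** Fix the channel, $B$, $J$, $a$, the seeds and the output functions. For all $T$ and $\varepsilon>0$ there is $\mu_0>0$ such that every row-orthogonal $F$ with $\mu(F)\le\mu_0$ satisfies
$$\mathbb P\Big(\max_{t\le T,\,c}\Big|\tfrac1L|\hat s_c^t-s_c|^2-\psi(\lambda_c^t)\Big|>\varepsilon\Big)\le e^{-\mu_0L}.$$
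Here $c$ runs over the non-seed blocks, and the probability is over the message and the channel noise only.

*Proof.* Otherwise there are matrices with $\mu(F)\to0$ and failure probability $e^{-o(L)}$. We write the decoder as a program and contradict Theorem 1.

The cells of a column block are its sections, and $\mathbb G$ permutes the $e_i$. Each section of $s$ is the $e_i$ nearest to a Gaussian input. Row blocks have scalar cells, trivial group and input $\omega$. The matrices are $F_{rc}$, $F_{rc}^\top$ and $N_{rcc'}$, which are diffuse. By (1), each product in (H1) is a linear combination of these matrices and, for equal targets, of $I$. So (H1) holds.

We show by induction that $x_c$ is admissible, and that per section
$$\mathbb E\langle x_c,s_c\rangle=\mathbb E|x_c|^2=1-v_c\tag{10}$$
under the limit law. This is true initially and on the seeds.

By (7) and (10), $(z_r,p_r)$ has the law of $(Z,P)$ at level $E_r$. By (3), the function $\tilde u_r=u_r-\mathcal F_r(z_r-p_r)$ is orthogonal to $1,z_r,p_r$ and has variance $\mathcal F_r-\mathcal F_r^2E_r$. It depends on the program vectors only through their sums $z_r$ and $p_r$. Gaussian regression then makes it orthogonal to each summand, so it is admissible.

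Regard $\mathcal F,E,\Lambda,v$ as diagonal matrices that are constant on blocks. Then
$$\Lambda x+F^\top u=\Lambda s+G,\qquad G=F^\top\tilde u+(F^\top\mathcal FF-\Lambda)(s-x).$$
The blocks of $F^\top\mathcal FF-\Lambda$ are $\sum_r\mathcal F_rN_{rcc'}$, so $G$ is a sum of program vectors. Its two terms have different sources and are uncorrelated. On block $c$, the first has variance $a\sum_rJ_{rc}(\mathcal F_r-\mathcal F_r^2E_r)$ per coordinate. The variance of the second is the scalar part of
$$(F^\top\mathcal FF-\Lambda)\,\frac vd\,(F^\top\mathcal FF-\Lambda).$$
Since $F(v/d)F^\top=E$ by (1), this equals $a\sum_rJ_{rc}\mathcal F_r^2E_r-\Lambda_c^2v_c/d$. The total is $\Lambda_c(1-\Lambda_cv_c/d)$. Hence a section of $h_c$ has the limit law of $\lambda_cS+\sqrt{\lambda_c}\,\zeta$, and $\hat s_c$ has error $\psi(\lambda_c)$.

Finally, dropping indices,
$$x^+-S=\frac{\hat s-S-\psi\sqrt\lambda\,\zeta/d}{1-\lambda\psi/d},\qquad\mathbb E\langle\hat s,\zeta\rangle=\sqrt\lambda\,\psi,\qquad\mathbb E\langle\hat s-S,S\rangle=-\psi .$$
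So $x^+$ is orthogonal to $\zeta$. It has mean zero by symmetry, and is therefore admissible. The same identities give $\mathbb E|x^+-S|^2=v^+=1-\mathbb E\langle x^+,S\rangle$, which is (10) for the next iteration. ∎

### D. Discussion: the universality class

The fourth-moment condition is the exact one. Let $S_n$ be deterministic symmetric $n\times n$ matrices of bounded norm, with $n^{-1}\mathrm{tr}\,S_n^k\to m_k$ for all $k$. A *first-order method* is an iteration $x^{t+1}=S_n\bar f_t(\xi,x^1,\dots,x^t)$. Here $\xi$ is a standard Gaussian vector, $f_t$ is Lipschitz and acts coordinatewise, and the bar removes the empirical mean.

Call $(S_n)$ *universal* if, for every such method, the empirical law of $(\xi,x^1,\dots,x^t)$ has the same limit in probability as it has for $OS_nO^\top$, with $O$ Haar orthogonal.

**Corollary 1.** The sequence $(S_n)$ is universal if and only if $N_k=S_n^k-m_kI$ satisfies $\|N_k\|_4^4=o(n)$ for every $k$.

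*Proof.* Suppose the $N_k$ are diffuse. Their products are combinations of $I$ and other $N_k$, so (H1) holds. Inductively, split $\bar f_t$, up to $o(\sqrt n)$, into an admissible function and a combination of earlier program vectors $N_kf$. Then use
$$S_nf=m_1f+N_1f,\qquad S_nN_kf=N_{k+1}f-m_kN_1f+(m_{k+1}-m_1m_k)f .$$
This expresses the method through a program whose limit depends only on the $m_k$. The matrices $ON_kO^\top$ are diffuse: their off-diagonal entries have fourth moment $O(n^{-2})$, and their diagonal entries tend to zero. Theorem 1 gives universality.

Conversely, let $\phi$ be Lipschitz, with $\phi(\xi_1)$ of mean zero and variance one. A first-order method computes $N_k\phi(\xi)$ up to $o(\sqrt n)$. Under universality its limit law is $\mathcal N(0,m_{2k}-m_k^2)$, whatever $\phi$ is. Its coordinates are uniformly sub-Gaussian, so their mean fourth moments converge. For $\phi$ and for the identity map, these moments differ by exactly $(\mathbb E\phi^4-3)\|N_k\|_4^4/n$. Choose $\mathbb E\phi^4\ne3$. ∎

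## V. Threshold saturation

We now take the uniform ring with $w\ge4$, and put $\varphi(E)=(1-1/w)\,a\,\mathcal F(E)$. Condition (11) below is an area form of the positivity of the free energy gap in [1]. The proof uses the monotone profile of [22] and a discrete version of the area argument of [23].

**Theorem 3.** Assume that $4\ln B\le d/w$ and that
$$\int_\lambda^\infty\psi<\int_{3/w}^1(\varphi(E)-\lambda)_+\,dE\qquad\text{for all }\lambda\ge0\text{ with }\psi(\lambda)\ge1/w.\tag{11}$$
Then $v_c^t\le2/w$ for all $c$ and all $t\ge\Gamma w$.

*Proof.* Let $\delta=1/w$. Since $\lambda\psi(\lambda)\le\int_0^\lambda\psi\le2\ln B$ and $\lambda_c\ge\Lambda_c$, recursion (4) gives $v_c^+\le\min\{1,\psi(\Lambda_c)+\delta\}$.

Cut the ring at the seeds and embed the other positions in $\mathbb Z$. For a profile $\eta:\mathbb Z\to[0,1-2\delta]$ define
$$\bar\eta_r=\frac1w\sum_{c=r-w+1}^r\eta_c,\qquad\varphi_r=\varphi(2\delta+\bar\eta_r),\qquad\ell_c(\eta)=\frac1w\sum_{r=c}^{c+w-1}\varphi_r .$$
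Start from $1-2\delta$ on the non-seed positions and keep zero elsewhere. Iterate
$$\eta_c\leftarrow\min\{1-2\delta,\ \delta\lfloor\psi(\ell_c(\eta))/\delta\rfloor\}.$$
Monotonicity gives $v^t\le\eta^t+2\delta$. The profiles decrease on the grid $\delta\mathbb Z$, so they reach a fixed point $\eta$ within $\Gamma w$ steps. We show that $\eta=0$.

Suppose that $\eta_*=\max\eta\ge\delta$. We have $\eta_c\le\psi(\ell_c(\eta))$ for all $c\in\mathbb Z$. This inequality survives when $\eta$ is replaced by its running maximum $\max_{c'\le c}\eta_{c'}$, because the new $\ell_c$ is smaller and is non-increasing in $c$.

After this replacement, $\ell_c=\lambda:=\varphi(2\delta+\eta_*)$ for large $c$, and so $\psi(\lambda)\ge\delta$. Using $\ell_c-\ell_{c+1}=(\varphi_c-\varphi_{c+w})/w$ and summing by parts,
$$\int_\lambda^\infty\psi\ \ge\ \sum_c\eta_c(\ell_c-\ell_{c+1})=\sum_r(\varphi_r-\lambda)(\bar\eta_r-\bar\eta_{r-1}).$$
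The last expression is a right Riemann sum of the non-increasing function $\varphi-\lambda$ over $[2\delta,2\delta+\eta_*]$, with mesh at most $\delta$. Beyond this interval $\varphi\le\lambda$. The sum is therefore at least $\int_{3\delta}^1(\varphi-\lambda)_+$, which contradicts (11). ∎

## VI. Large section size and Shannon's capacity

**Lemma 4.** For $0<\theta\le1/8$ and $B\ge2/\theta$,
$$\psi(2(1+\theta)\ln B)\le8B^{-\theta^2/64},\qquad1-\psi(2(1-\theta)\ln B)\le2B^{-\theta^2/64}.$$

*Proof.* The section channel is equivalent to $B$ orthogonal signals of amplitude $A=\sqrt{\lambda B/d}$ in unit noise. Put $\rho=\sqrt{2\ln B}$.

In the first case $A\ge(1+\theta/3)\rho$. Thresholding at $(1+\theta/6)\rho$ fails with probability at most $B^{-\theta^2/36}+B^{-\theta/3}$. A failure costs squared error at most 4.

In the second case $A^2\le(1-\theta/2)\rho^2$. The quantity $1-\psi=\mathbb E\langle\hat s,S\rangle$ is at most the mean posterior probability of the true symbol. This is at most the success probability of the optimal detector. With probability at least $1-B^{-\theta^2/64}$, the noise in the true coordinate is below $\theta\rho/8$. The likelihood ratio of the true signal against pure noise is then at most $B^{1-\theta/4}$. Since the $B$ decision regions are disjoint, the success probability is at most $B^{-\theta^2/64}+B^{-\theta/4}$. ∎

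Put $R_w=(1-2/w)\,I(3/w)$. By Lemma 2, $R_w\to C$.

**Theorem 4.** For every channel satisfying Assumption 1 there are constants $w_0,K$ with the following property. Take the uniform ring with
$$w\ge w_0,\qquad\Gamma=w^2,\qquad B\ge w^K,\qquad a=\frac{\ln B}{R_w}.$$
There is $\mu_0>0$ such that, for every row-orthogonal $F$ with $\mu(F)\le\mu_0$, the rate excluding seeds is at least $(1-1/w)R_w$, and after $w^3+1$ iterations
$$\mathbb P(\text{section error rate}>5/w)\le e^{-\mu_0L}.$$

*Proof.* Let $\theta=\frac18\int_0^1(\mathcal F/(2C)-1)_+\,dE$. By Lemma 2, $0<\theta\le1/8$. Take $K=128/\theta^2$. For large $w$ we have $aw<d$, $4\ln B\le d/w$ and $1/w\le\theta$.

We check (11). Put $f=\varphi/(2\ln B)$, $b=\lambda/(2\ln B)$, and let $T(b)$ be the left side of (11) divided by $2\ln B$. Then $T(0)=1$. Since $f\ge(1+1/w)\mathcal F/(2I(3/w))$, for large $w$,
$$\int_{3/w}^1f\ge1+\frac1w,\qquad\int_{3/w}^1(f-1)_+\ge4\theta .$$
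By Lemma 4, $\psi(\lambda)\ge1/w$ forces $b<1+\theta$. Also $\psi\ge1-1/w$ for $b\le1-\theta$. There are two cases.

- If $b\le1-\theta$, then $T(b)\le1-b(1-1/w)<1+1/w-b\le\int_{3/w}^1(f-b)_+$.
- If $|b-1|<\theta$, then $T(b)\le T(1-\theta)<2\theta<3\theta\le\int_{3/w}^1(f-b)_+$.

So Theorem 3 applies, and the predicted error $\psi(\lambda_c)\le v_c^+$ falls to at most $2/w$. A wrongly rounded section contributes at least $1/2$ to $|\hat s-s|^2$. Theorem 2 with $\varepsilon=1/(2w)$ gives the error bound. The rate is $(1-(w-1)/w^2)L\ln B/m$, and $m/L\to a$ as $\mu_0\to0$. ∎

By Lemma 1, Theorem 4 applies for all large $L$ to the explicit Hadamard selection. It applies to the random selection with probability $1-O(1/L)$.

In the next statement, an arithmetic operation or an evaluation of a scalar function has unit cost.

**Corollary 2.** For every channel satisfying Assumption 1 and every $\Delta>0$, there is an explicit family of Hadamard-based SS codes with the following properties. The rate is at least $C-\Delta$, the average block error probability is $e^{-\Omega(n)}$, and encoding and decoding cost $O(n\log n)$. No side information or shared randomness is used. For the AWGN channel and for every DMC, the cost is $\mathrm{poly}(1/\Delta)\,n\log n$.

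*Proof.* Use the explicit selection, with $B$ the least power of two above $w^K$. There are explicit systematic binary codes of redundancy $\gamma$ that correct a fraction $\gamma^{O(1)}$ of errors, with encoding and decoding cost $\mathrm{poly}(1/\gamma)$ per bit [24], [25]. Take $\gamma=w^{-\Omega(1)}$, so that a fraction $5/w$ is corrected.

After the SS codeword, transmit the seeds and the parity bits of the message. Protect them with a fixed-rate code from [24], repeating each bit a constant number of times on two distinguishable channel inputs. This costs a fraction $w^{-\Omega(1)}$ of the rate and fails with exponentially small probability.

The SS message remains uniform, so Theorem 4 applies, and the parity bits remove the residual errors. The total cost is $O(w^3B\,n\log n)$. For the AWGN channel and for DMCs, Lemma 2 allows $w=\mathrm{poly}(1/\Delta)$. ∎

## VII. Conclusion and open problems

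Orthogonal rows and low coherence suffice for coupled SS codes to achieve capacity under message passing. The randomness needed for SE comes from the message and the channel.

Three limitations remain. First, we have not quantified $\mu_0$. Corollary 2 therefore bounds the cost per symbol polynomially in $1/\Delta$ and $\log n$, but does not bound the required block length. Second, the error probability and the transmitted power are averaged over messages. Third, (1) is assumed exactly. This excludes variants that repeat a Hadamard row within a column block, or that permute the columns of each block $F_{rc}$ independently. Extending the theorem to approximately orthogonal rows would cover these variants.

## Appendix: The usual Onsager correction

Assume that $g_{\rm out}$ is an output function whose first two derivatives in $p$ are bounded at each level $E>0$. This holds for the AWGN channel and for DMCs, where the derivatives are given by bounded posterior cumulants.

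Take the uniform ring and a rate $R<\frac1{2w}\sum_{j=1}^w\mathcal F(j/w)$. This bound tends to $C$ as $w\to\infty$. Put $a=\ln B/R$.

Define a schedule by $\eta_c^0=1$ off the seeds and $\eta_c^0=0$ on them, and
$$E_r^t=\sum_cJ_{rc}\eta_c^t,\qquad\Lambda_c^t=a\sum_rJ_{rc}\mathcal F(E_r^t),\qquad\eta_c^{t+1}=\eta_c^t\,\mathbf 1\{\Lambda_c^t<2\ln B\}.$$
Rows with $E_r^t=0$ are dropped. We exclude the finitely many $R$ for which $\Lambda_c^t=2\ln B$ can occur. The first block with $\eta_c^t=1$ has $E^t_{c+j-1}\le j/w$, hence $\Lambda_c^t>2\ln B$. So $\eta^\Gamma=0$.

Start from $\hat s^0=(1-\eta^0)s$ and $u^{-1}=0$, and run
$$p^t=F\hat s^t-E^tu^{t-1},\qquad u^t=\bar g_{\rm out}(p^t,y,E^t),\qquad\hat s^{t+1}=g_{\rm in}(\Lambda^t\hat s^t+F^\top u^t).$$
Blocks with $\eta_c^t=0$ are not updated, and the bar removes the mean of each row block. This is windowed GAMP with preset variances and mean removal.

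**Theorem 5.** For every $\varepsilon>0$ and all large $B$ there is $\mu_0>0$ with the following property. For every row-orthogonal $F$ with $\mu(F)\le\mu_0$, the estimate $\hat s^\Gamma$ has section error rate at most $\varepsilon$ with probability at least $1-\varepsilon$.

*Proof.* We first fix $B$ and write the iteration as a program. Empirical means can be replaced by their limits at a cost $o(\sqrt L)$. All coefficients below are constant on blocks.

Suppose that $F^\top u^i=G^i+b^i$ for $i<t$, where $G^i$ is a sum of program vectors and $b^i$ is admissible. Put $\delta_{ti}=d^{-1}\mathbb E\,\mathrm{tr}\,\partial\hat s^t/\partial G^i$. By Gaussian integration by parts,
$$x^t=\hat s^t-\sum_{i<t}\delta_{ti}(G^i+b^i)$$
is admissible. With $z^t=Fx^t$, identity (1) gives
$$p_r^t=z_r^t+\sum_{i<t}\Big(\sum_cJ_{rc}\,d\,\delta_{ti,c}\Big)u_r^i-E_r^tu_r^{t-1}.\tag{12}$$

Put $x^*=s$ and $z^*=z$. Let $\Theta_{tj}=\mathbb E\,\partial u^t/\partial z^j$ for $0\le j\le t$, and $\Theta_{t*}=\mathbb E\,z\,(u^t-\sum_{j=0}^t\Theta_{tj}z^j)$. With sums now including $j=*$, the function $u^t-\sum_j\Theta_{tj}z^j$ is admissible. Indeed it is orthogonal to $z$ by construction, and to the remaining Gaussian directions by integration by parts given $(z,\omega)$. Therefore $F^\top u^t=G^t+b^t$, with
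$$b_c^t=a\sum_{r,j}J_{rc}\Theta_{tj,r}\,x_c^j,\qquad\mathrm{Var}\,G_c^t=a\sum_rJ_{rc}\,\mathbb E(u_r^t)^2-\frac{\mathbb E|b_c^t|^2}d .\tag{13}$$
The variance is per coordinate, and is computed as in Theorem 2.

Now let $B\to\infty$ in the limit laws. Call a quantity *small* if it is $O(B^{-c})$ for some $c>0$. We prove by induction on $t$ that:

1. $\hat s^t-(1-\eta^t)s$ is small in $L^2$, and $\hat s^t$ is $O(1)$-Lipschitz in the $G^i$;
2. $d\,\delta_{ti}-\eta^t\mathbf 1\{i=t-1\}$ is small;
3. for $i<t$, $u^i$ is bounded in $L^2$ and $O(1)$-Lipschitz in $z^0,\dots,z^i$.

These statements are trivial at $t=0$. Assume them up to time $t$. Then the $\Theta_{ij}$ are bounded, $\mathbb E|G^i|^2=O(d\ln B)$ and $\delta_{ti}=O(1/d)$. Hence $\hat s^t-x^t$ has small $L^2$ norm and small Lipschitz constant.

By (7), the covariance of $(z,z^t)$ is within a small error of that of $(Z,P)$ at level $E^t$. By (12), $p^t-z^t$ is a combination of earlier $u^i$ with small coefficients. This gives statement 3 for $u^t$. Since $\mathbb E\,\partial_pg_{\rm out}=-\mathcal F$ and $\mathbb E[Zg_{\rm out}]=E\mathcal F$, we have, up to small errors,
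$$\mathbb E(u^t)^2=\Theta_{t*}=-\Theta_{tt}=\mathcal F(E^t),\qquad\Theta_{tj}=0\quad(0\le j<t).$$

By (13), $\lambda=\mathrm{Var}\,G^t$ is within a small error of $\Lambda^t$. The argument of $g_{\rm in}$ is $\lambda s+G^t$ plus a remainder. The remainder is a function of $s$ and the earlier $G^i$, with small $L^2$ norm and small Lipschitz constant in the $G^i$.

Since $g_{\rm in}$ is 1-Lipschitz, Lemma 4 gives statement 1 at time $t+1$. The Jacobian of $g_{\rm in}$ is positive semidefinite with trace $1-|\hat s^{t+1}|^2$, which gives statement 2. Blocks that are not updated inherit both statements.

At $t=\Gamma$ the limiting mean-square error is small, and Theorem 1 concludes the proof. ∎
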